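\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\H}{\mathbb H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\pmat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Exact Formulas in Weight One Half from Maass Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

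\begin{document}

\begin{abstract}
In 2024, Bringmann, Craig, and Nazaroglu determined all exponentially growing terms in the asymptotics of a partition function of Andrews that is built from Ramanujan's $\sigma$-function. The generating function has weight $\frac12$, so no exact formula was expected from the Circle Method. We prove that the Rademacher-type series nevertheless converges and is exact. The same holds for the $q$-series of any Maass cusp form of eigenvalue $\frac14$ multiplied by any weakly holomorphic modular form of weight $-\frac12$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Andrews, Dyson, and Hickerson \cite{ADH} showed that the coefficients of the two series
\begin{equation*}
\sigma(q):=\sum_{n\ge0}\frac{q^{\frac{n(n+1)}2}}{(-q;q)_n}=:\sum_{n\ge0}C(1+24n)q^n,
\qquad
\sigma^*(q):=2\sum_{n\ge1}\frac{(-1)^nq^{n^2}}{(q;q^2)_n}=:\sum_{n\ge1}C(1-24n)q^n
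\end{equation*}
are governed by the arithmetic of $\Q(\sqrt6)$. Here $(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$. Throughout we write $e(x):=e^{2\pi ix}$, $\zeta_n:=e(\frac1n)$, $\tau=x+iy\in\H$, and $q:=e(\tau)$. Cohen \cite{Co} assembled these coefficients into the function
\begin{equation*}
\varphi(\tau):=\sqrt y\sum_{m\in\Z+\frac1{24}}C(24m)K_0(2\pi|m|y)e(mx)
\end{equation*}
and proved that it is a Maass form of eigenvalue $\frac14$, with
\begin{equation}\label{eq:cohen}
\varphi(\tau+1)=\zeta_{24}\varphi(\tau),\qquad \varphi\left(-\frac1{2\tau}\right)=\overline{\varphi(\tau)}.
\end{equation}
By work of Lewis and Zagier \cite{LZ,Za}, the series $q^{\frac1{24}}\sigma(q)$ therefore transforms with weight one up to a period function. Zwegers \cite{Zw} placed this example in a general theory of theta functions.

Such series occur in combinatorics multiplied by modular forms. Following Andrews \cite{An}, let $p^{\rm eu}_{\rm od}(n)$ count the partitions of $n$ whose odd parts are distinct and smaller than all even parts. To describe this function, set
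\begin{equation*}
\lambda_0(m):=-C(48m),\qquad \lambda_1(m):=C(48m),\qquad \lambda_2(m):=-C(-24m)
\end{equation*}
for $m$ in $\Z+\frac1{48}$, $\Z+\frac{25}{48}$, and $\Z+\frac{23}{24}$, respectively, and $\lambda_j(m):=0$ otherwise. With $\eta$ the Dedekind eta-function, define integers $\alpha_j(n)$ by
\begin{equation}\label{eq:alpha}
\frac1{\eta(\tau)}\sum_{m>0}\lambda_j(m)q^m=:\sum_{n\ge0}\alpha_j(n)q^{n_j},
\qquad n_0:=n-\tfrac1{48},\quad n_1:=n+\tfrac{23}{48},\quad n_2:=n+\tfrac{11}{12}.
\end{equation}
Then we have (see \cite{An,BJ} and \cite[Section 1]{BCN})
\begin{equation*}
2p^{\rm eu}_{\rm od}(2n)=2p(n)+r_o(2n)+\alpha_0(n),\qquad
2p^{\rm eu}_{\rm od}(2n+1)=r_o(2n+1)+\alpha_1(n).
\end{equation*}
Here $p$ counts all partitions and $r_o$ counts partitions into distinct odd parts. Rademacher \cite{Ra} and Hagis \cite{Ha} gave convergent series for these two functions, so only the $\alpha_j$ remain. The third component also has a combinatorial meaning. By a theorem of Chern \cite{Ch}, $\frac12\alpha_2(n-1)$ is the sum, over all partitions of $n$, of the largest part minus the maximal excludant.

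The Circle Method has produced exact formulas for several products of modular forms with mock or false theta functions \cite{BB,BM,BN,Rau}. Bringmann, Craig, and Nazaroglu \cite{BCN} extended it to products involving Maass forms. They expressed $\alpha_j(n)$ as a sum of about $\sqrt n$ principal value integrals, up to an error $O(n^{\frac34})$. They also remarked that their method gives exact formulas in smaller weights, but that none is expected from the Circle Method for \eqref{eq:alpha}, whose weight is $\frac12$. Exact formulas in weight $\frac12$ are known for modular and mock modular forms themselves \cite{BO,Pr}, but those results do not cover products like \eqref{eq:alpha}.

We show that there is an exact formula after all. Let $\Psi$ be the unitary representation of $\SL_2(\Z)$ whose values at $T:=\pmat{1&1\\0&1}$ and $S:=\pmat{0&-1\\1&0}$ are (see Lemma \ref{lem:sigma})
\begin{equation}\label{eq:Psi}
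\Psi_T=\begin{pmatrix}\zeta_{48}&0&0\\0&\zeta_{48}^{25}&0\\0&0&\zeta_{24}^{23}\end{pmatrix},
\qquad
\Psi_S=\frac12\begin{pmatrix}1&1&\sqrt2\\1&1&-\sqrt2\\\sqrt2&-\sqrt2&0\end{pmatrix}.
\end{equation}
Let $s(d,c)$ be the Dedekind sum, and put $\Phi_\ell(x,t):=\sum_m\frac{\lambda_\ell(m)e(mx)}{t-m}$, summed by increasing $|m|$.

\begin{thm}\label{thm:partitions}
For $j\in\{0,1,2\}$ and $n\in\N$ we have
\begin{multline*}
\alpha_j(n)=\frac2{n_j^{1/4}}\sum_{c=1}^\infty\frac1c\sum_{\substack{0\le d<c\\\gcd(c,d)=1}}
e^{-\pi is(d,c)}\,e\left(\frac{(24n_j+1)d}{24c}\right)\sum_{\ell=0}^2\overline{\Psi_\gamma(\ell,j)}\\
\times\PV\int_0^{\frac1{24}}\Phi_\ell\left(\frac ac,t\right)\left(\frac1{24}-t\right)^{\frac14}
I_{\frac12}\left(\frac{4\pi}c\sqrt{n_j\left(\frac1{24}-t\right)}\right)dt,
\end{multline*}
where $\gamma=\pmat{a&b\\c&d}$ is any matrix in $\SL_2(\Z)$ with bottom row $(c\ d)$.
\end{thm}

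The summands have the same form as those in the asymptotic formula of \cite[Theorem 1.1]{BCN}. Theorem \ref{thm:partitions} is a special case of the following result, in which all forms may be vector-valued, with arbitrary unitary multiplier systems on $\SL_2(\Z)$.

\begin{thm}\label{thm:main}
Let $r\in\N$, and let $u_1,\dots,u_r$ be the $q$-series of Maass cusp forms of eigenvalue $\frac14$. Let $g$ be a weakly holomorphic modular form of weight $\frac12-r$, and write
\begin{equation*}
u_1\otimes\dots\otimes u_r\otimes g=\sum_n\alpha(n)q^n.
\end{equation*}
Let $A_c(n)$ be the contribution to $\alpha(n)$ of the Ford circles with denominator $c$. Then there are $\delta>0$ and a holomorphic modular form $\sum_n\Theta(n)q^n$ of weight $\frac12$ such that
\begin{equation*}
\alpha(n)=\Theta(n)+\sum_{c\le X}A_c(n)+O\left(nX^{-\delta}\right)
\end{equation*}
for all $n>0$ and $X\ge\max(1,\sqrt n)$. If $r$ is odd, then $\Theta=0$, and hence $\alpha(n)=\sum_{c=1}^\infty A_c(n)$.
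\end{thm}

The objects in this theorem are defined precisely in Definition \ref{defn:maass} and equation \eqref{eq:Ac}. For $r=1$, Proposition \ref{prop:bessel} evaluates $A_c(n)$ in terms of Bessel functions. By inducing, the theorem covers forms on every subgroup of finite index, congruence or not. We do not treat Maass forms with constant terms, and we do not determine $\Theta$ for even $r$.

The classical argument fails because a function of weight $\frac12$ is only $O(y^{-\frac14})$ between the Ford circles. We therefore replace $u_j(\tau)$ by $u_j(\tau+iv)$ and leave $g$ unchanged. For $v>0$ the Circle Method is then exact, and the task is to let $v\to0^+$. The $c$-th term turns out to be close to a Kloosterman sum in which one exponential is replaced by a H\"older continuous function. We extend the method of Goldfeld and Sarnak \cite{GS} to such sums. The only obstruction to the limit comes from the eigenvalue $\frac3{16}$ at the bottom of the spectrum. For odd $r$ its eigenfunctions have no Fourier coefficients of positive index, and this is why the formula is exact.

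In Section \ref{sec:maass}, we describe the $q$-series of a Maass form near a rational number and bound the resulting kernel in a H\"older norm. Section \ref{sec:kloosterman} contains the estimate for sums of Kloosterman sums. We prove Theorem \ref{thm:main} in Section \ref{sec:circle} and deduce Theorem \ref{thm:partitions} in Section \ref{sec:alpha}.

\section{Maass Forms and Mordell-Type Integrals}\label{sec:maass}

We begin by fixing notation. Let $\Gamma:=\SL_2(\Z)$ and $\Gamma_\infty:=\{\pm T^j:j\in\Z\}$. Elements of $\Gamma$ are written $\gamma=\pmat{a&b\\c&d}$, and all powers use the principal branch. Functions take values in finite-dimensional Hilbert spaces, whose norms are denoted by $|\cdot|$. Implied constants may depend on the forms and multipliers under consideration.

\begin{defn}\label{defn:maass}
Let $\Psi$ be a finite-dimensional unitary representation of $\Gamma/\{\pm I\}$. A \emph{Maass cusp form of eigenvalue $\frac14$} for $\Psi$ is a function
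\begin{equation*}
U(\tau)=\sqrt y\sum_{m\ne0}\lambda(m)K_0(2\pi|m|y)e(mx)
\end{equation*}
with polynomially bounded coefficients such that $U(\gamma\tau)=\Psi_\gamma U(\tau)$ for all $\gamma\in\Gamma$. Here $m$ runs over the \emph{frequencies}, the real numbers for which $e(m)$ is an eigenvalue of $\Psi_T$. The \emph{$q$-series} of $U$ is $u(\tau):=\sum_{m>0}\lambda(m)q^m$.
\end{defn}

Since $|U|$ is invariant and decays at the cusp, $U$ is bounded. From now on we fix
\begin{equation*}
\ve:=\frac1{40},\qquad\theta:=\frac12-2\ve=\frac9{20},\qquad
\|H\|:=\sup_{x\in\R}|H(x)|+\sup_{x\ne x'}\frac{|H(x)-H(x')|}{|x-x'|^\theta}.
\end{equation*}
This norm is translation invariant and satisfies $\|H\otimes H'\|\le\|H\|\|H'\|$. We also put
\begin{equation*}
L^\pm(s,x):=\sum_{\pm m>0}\frac{\lambda(m)e(mx)}{|m|^s},\qquad
\Phi(x,t):=\sum_{m\ne0}\frac{\lambda(m)e(mx)}{t-m},
\end{equation*}
summed by increasing $|m|$. The following lemma is a form of the classical bound of Wilton \cite{Wi}.

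\begin{lem}\label{lem:wilton}
Uniformly in $x\in\R$ and $X>0$ we have
\begin{equation}\label{eq:wilton}
D^\pm(X,x):=\sum_{0<\pm m\le X}\lambda(m)e(mx)\ll\sqrt X\log(2+X).
\end{equation}
For $\re(s)\ge1-\ve$ we have $\|L^\pm(s,\cdot)\|\ll|s|$, and the same bound holds for all partial sums. For $\re(w)>0$ we have $\|u(\cdot+iw)\|\ll\re(w)^{\ve-1}$.
\end{lem}

\begin{proof}
The frequencies are uniformly separated. So for large $X$ there is a trapezoidal function $V$, supported in $\pm[\frac14,2]$ and with slopes $O(X)$, such that $V(\frac mX)$ equals $1$ for the frequencies with $\frac X2<\pm m\le X$ and vanishes for all others. Write $V(v)/K_0(2\pi|v|)=\int_\R\phi(\xi)e(v\xi)d\xi$. Integration by parts gives $\phi(\xi)\ll\min(1,|\xi|^{-1},X\xi^{-2})$. Thus
\begin{equation*}
\sum_m\lambda(m)V\left(\frac mX\right)e(mx)=\sqrt X\int_\R U\left(x+\frac{\xi+i}X\right)\phi(\xi)d\xi\ll\sqrt X\log X,
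\end{equation*}
and dyadic summation gives \eqref{eq:wilton}.

By partial summation, $\partial_xD^\pm(X,x)\ll X^{\frac32}\log(2+X)$. Interpolating between this and \eqref{eq:wilton}, and using that $D^\pm$ vanishes for small $X$, we obtain
\begin{equation*}
\|D^\pm(X,\cdot)\|\ll X^{1-2\ve}\log(2+X).
\end{equation*}
The remaining claims follow by another partial summation. For the last one we may assume that $w$ is real, by translation invariance.
\end{proof}

In particular, $\Phi(x,t)$ converges whenever $t$ is not a frequency. For $x\in\R$ and $\re(z)>0$ we define
\begin{equation}\label{eq:M}
M(x,z):=\frac1{4\pi^2i}\int_{(\ve)}\left(\frac{2\pi}z\right)^s\Gamma(1-s)\,
\frac{L^-(1-s,x)-\cos(\pi s)L^+(1-s,x)}{\sin(\pi s)}\,ds,
\end{equation}
where $\int_{(\ve)}$ denotes upward integration along $\re(s)=\ve$. By Lemma \ref{lem:wilton} and Stirling's formula, $z\mapsto M(\cdot,z)$ is holomorphic with respect to the norm $\|\cdot\|$. We also have $M(x+1,z)=\Psi_TM(x,z)$. This one function describes $u$ near every rational number.

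\begin{prop}\label{prop:transformation}
For $\gamma\in\Gamma$ with $c>0$ and for $\re(z)>0$ we have
\begin{equation*}
u\left(-\frac dc+\frac{iz}{c^2}\right)=c\,\Psi_\gamma^{-1}M\left(\frac ac,z\right).
\end{equation*}
\end{prop}

\begin{proof}
At $\tau=-\frac dc+\frac{iy}c$ we have $\gamma\tau=\frac ac+\frac i{cy}$ and $\frac{d(\gamma\tau)}{d\tau}=-y^{-2}$. Hence
\begin{equation*}
U(\tau)=\Psi_\gamma^{-1}U(\gamma\tau),\qquad(\partial_xU)(\tau)=-y^{-2}\Psi_\gamma^{-1}(\partial_xU)(\gamma\tau).
\end{equation*}
Both functions decay rapidly as $y\to0^+$ and as $y\to\infty$. We take Mellin transforms, using $\int_0^\infty K_0(y)y^{s-1}dy=2^{s-2}\Gamma(\frac s2)^2$. It follows that, for $j\in\{0,1\}$, the function
\begin{equation*}
\Lambda_j(s,x):=\left(\frac c\pi\right)^s\Gamma\left(\frac{s+j}2\right)^2\left(L^+(s,x)+(-1)^jL^-(s,x)\right)
\end{equation*}
is entire and bounded in vertical strips for $x\in\{-\frac dc,\frac ac\}$, and that
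\begin{equation*}
\Lambda_j\left(s,-\tfrac dc\right)=(-1)^j\Psi_\gamma^{-1}\Lambda_j\left(1-s,\tfrac ac\right).
\end{equation*}
Solving for $L^+$ with the reflection and duplication formulas gives
\begin{equation}\label{eq:FE}
L^+\left(s,-\tfrac dc\right)=\frac{\Gamma(1-s)^2}\pi\left(\frac{2\pi}c\right)^{2s-1}\Psi_\gamma^{-1}
\left(L^-\left(1-s,\tfrac ac\right)-\cos(\pi s)L^+\left(1-s,\tfrac ac\right)\right).
\end{equation}
By the Phragm\'en--Lindel\"of principle, the left-hand side grows polynomially in vertical strips. We may thus move the line of integration in the Mellin inversion formula to get
\begin{equation*}
u\left(-\frac dc+\frac{iz}{c^2}\right)=\frac1{2\pi i}\int_{(\ve)}\Gamma(s)\left(\frac{2\pi z}{c^2}\right)^{-s}L^+\left(s,-\frac dc\right)ds.
\end{equation*}
Inserting \eqref{eq:FE} and $\Gamma(s)\Gamma(1-s)=\frac\pi{\sin(\pi s)}$ proves the claim.
\end{proof}

We need bounds on $M$ that stay useful as $z$ approaches $0$ along a horocycle.

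\begin{lem}\label{lem:Mbound}
If $\re(z)>0$ and $\im(z)^2\le\re(z)$, then
\begin{equation*}
\|M(\cdot,z)\|+\re(z)\|\partial_zM(\cdot,z)\|\ll\re(z)^{-\frac12}+\re(z)^{-\ve}.
\end{equation*}
\end{lem}

\begin{proof}
Choose the sign so that $\pm\im(z)\ge0$, and insert $-\cos(\pi s)=\pm i\sin(\pi s)-e^{\pm\pi is}$ into \eqref{eq:M}. This separates the modular term from the period function:
\begin{equation*}
M(x,z)=\pm\frac iz\,u\left(x+\frac iz\right)+\frac1{4\pi^2i}\int_{(\ve)}\left(\frac{2\pi}z\right)^s\Gamma(1-s)\,
\frac{L^-(1-s,x)-e^{\pm\pi is}L^+(1-s,x)}{\sin(\pi s)}\,ds.
\end{equation*}
We have $|z^{-s}|=|z|^{-\ve}e^{\im(s)\arg(z)}$ and $0\le\pm\arg(z)<\frac\pi2$. So the new integrand has norm $\ll|z|^{-\ve}|s|^2e^{-\frac\pi2|\im(s)|}$, uniformly in $\arg(z)$. Lemma \ref{lem:wilton} now gives, for all $z$ with $\re(z)>0$,
\begin{equation}\label{eq:Mgeneral}
\|M(\cdot,z)\|\ll|z|^{-1}\re\left(\tfrac1z\right)^{\ve-1}+|z|^{-\ve}.
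\end{equation}

Consider the region $|z|^2\le9\re(z)(1+\re(z))$. If $\re(z)\le1$ there, then $\re(\frac1z)\ge\frac1{18}$, so the first term in \eqref{eq:Mgeneral} is $\ll|z|^{-1}\re(\frac1z)^{-\frac12}=\re(z)^{-\frac12}$. If $\re(z)\ge1$, then $|z|\asymp\re(z)$ and that term is $\ll\re(z)^{-\ve}$. This proves the bound on $M$ throughout the region.

For $z$ as in the lemma, the region contains the disc of radius $\frac12\re(z)$ around $z$. Cauchy's estimate then bounds the derivative.
\end{proof}

Finally, we write $M$ as a Mordell-type integral. A representation of this kind was introduced in \cite{BCN}. We use it only to evaluate the terms of the exact formula. For $h>0$, let $\mathcal I_h$ be the set of $t>0$ whose distance from every positive frequency exceeds $h$.

\begin{lem}\label{lem:PV}
Let $\re(w)=1$. Then $\int_{\mathcal I_h}\Phi(x,t)e^{-2\pi tw}dt\ll\log(2|w|)$ uniformly for small $h$, and the integral tends to $\frac\pi wM(x,\frac1w)$ as $h\to0^+$.
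\end{lem}

\begin{proof}
Write $\frac1{t-m}=-\frac1m+\frac t{m(t-m)}$. Fix $h_0>0$ smaller than every $|m|$ and than half the gap between any two frequencies. For $h<h_0$ we claim that
\begin{equation*}
\int_{\mathcal I_h}\frac{te^{-2\pi tw}}{m(t-m)}\,dt\ll\frac{\log(2|w|)}{m^2}.
\end{equation*}
The range $|t-m|\ge h_0$ contributes $O(m^{-2})$. The other range occurs only for $m>0$. There we pair $t=m+\xi$ with $t=m-\xi$ and obtain $\ll e^{-2\pi m}\int_0^{h_0}\min(|w|,\xi^{-1})d\xi$. This proves the claim.

By \eqref{eq:wilton}, the series $\sum\frac{\lambda(m)e(mx)}m$ and $\sum\frac{|\lambda(m)|}{m^2}$ converge. This gives the stated bound, and it allows us to integrate and to let $h\to0^+$ term by term. For $m>0$ we have the Mellin--Barnes integrals
\begin{align*}
\int_0^\infty\frac{e^{-2\pi tw}}{t+m}\,dt&=\frac1{2i}\int_{(\ve)}\frac{\Gamma(1-s)}{\sin(\pi s)}(2\pi mw)^{s-1}ds,\\
\PV\int_0^\infty\frac{e^{-2\pi tw}}{t-m}\,dt&=-\frac1{2i}\int_{(\ve)}\Gamma(1-s)\cot(\pi s)(2\pi mw)^{s-1}ds.
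\end{align*}
Lemma \ref{lem:wilton} lets us sum over $m$ under the integral sign. Comparing with \eqref{eq:M} finishes the proof.
\end{proof}

\section{Sums of Kloosterman Sums}\label{sec:kloosterman}

A \emph{multiplier system of weight $k$} is a map $\rho$ from $\Gamma$ to a finite-dimensional unitary group such that
\begin{equation*}
(f|\gamma)(\tau):=\left(\frac{c\tau+d}{|c\tau+d|}\right)^{-k}\rho_\gamma^{-1}f(\gamma\tau)
\end{equation*}
defines an action of $\Gamma/\{\pm I\}$. This condition depends only on $k$ modulo $2$. A \emph{weakly holomorphic modular form} of weight $k$ for $\rho$ is a holomorphic function with $g(\gamma\tau)=(c\tau+d)^k\rho_\gamma g(\tau)$ whose $q$-expansion has finitely many negative exponents. It is \emph{holomorphic} if there are none.

We write $\pi_n$ for the orthogonal projection onto the $e(n)$-eigenspace of $\rho_T$. We only consider $n>0$ with $\pi_n\ne0$, so that $n\gg1$.

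In this section $k\in\{\pm\frac12\}$. Let $\calL$ be the Hilbert space of functions that are invariant under the above action and square-integrable on $\Gamma\backslash\H$, with norm $\|\cdot\|_2$. We use the following standard facts from \cite{Ro}.

\begin{thm}[Roelcke]\label{thm:roelcke}
The operator $\Delta_k:=-y^2(\partial_x^2+\partial_y^2)+iky\partial_x$ is essentially self-adjoint on the space of twice continuously differentiable $f\in\calL$ with $\Delta_kf\in\calL$. Its spectrum lies in $[\frac3{16},\infty)$, and below $\frac14$ it consists of isolated eigenvalues of finite multiplicity. Every eigenfunction with eigenvalue $\frac3{16}$ is of the form $y^{\frac14}f$ if $k=\frac12$, and of the form $y^{\frac14}\overline f$ if $k=-\frac12$. Here $f$ is a holomorphic modular form of weight $\frac12$.
\end{thm}

Let $H$ be a function on $\R$ with $H(x+1)=\rho_TH(x)$ and $\|H\|<\infty$. We define
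\begin{equation*}
\calK_c(H,n):=\sum_{\substack{0\le d<c\\\gcd(c,d)=1}}e\left(\frac{nd}c\right)\pi_n\rho_\gamma^{-1}H\left(\frac ac\right),
\qquad Z(s):=\sum_{c=1}^\infty\frac{\calK_c(H,n)}{c^{2s}}.
\end{equation*}
The summands do not depend on the choice of $\gamma$. Since $|\calK_c(H,n)|\le c\|H\|$, the series converges for $\re(s)>1$. If $H$ is a single exponential, then $Z$ is Selberg's Kloosterman zeta-function \cite{Se}, and the next result is that of Goldfeld and Sarnak \cite{GS}. We follow their argument, with the harmonic extension of $H$ in place of the exponential.

\begin{prop}\label{prop:zeta}
The function $Z$ continues meromorphically to $\re(s)>1-\theta$. Its poles are simple, lie in a finite subset of $(1-\theta,\frac34]$ depending only on $\rho$, and have residues $O(n\|H\|)$. For each $\sigma_0>1-\theta$ we have
\begin{equation*}
Z(s)\ll n|s|^{\frac12}\|H\|
\end{equation*}
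if $\sigma_0\le\re(s)\le2$ and $s$ is bounded away from this finite set.

If $k=-\frac12$, then there is no pole at $s=\frac34$. If $k=\frac12$, then the residue there is the $n$-th coefficient of a holomorphic modular form of weight $\frac12$. This form is independent of $n$ and depends linearly and boundedly on $H$.
\end{prop}

\begin{proof}
We may assume that $\|H\|=1$. Throughout, $\sigma_0\le\re(s)\le2$. The Poisson integral $\widetilde H$ of $H$ is a bounded harmonic function on $\H$ with $\widetilde H(\tau+1)=\rho_T\widetilde H(\tau)$. The H\"older condition gives the usual estimates
\begin{equation}\label{eq:poisson}
\nabla\widetilde H(\tau)\ll y^{\theta-1},\qquad\widetilde H(\tau)-H(x_0)\ll|\tau-x_0|^\theta\quad(x_0\in\R).
\end{equation}
Fix a smooth function $\omega$ that equals $1$ on $(0,1]$ and $0$ on $[2,\infty)$. Set
\begin{equation*}
f_s(\tau):=y^s\omega(y)\widetilde H(\tau),\qquad h_s:=(\Delta_k-s(1-s))f_s.
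\end{equation*}
For $y<1$, harmonicity gives $h_s=y^{s+1}(ik\partial_x-2s\partial_y)\widetilde H$. Thus $h_s\ll|s|y^{\re(s)+\theta}$ everywhere, and $h_s$ vanishes for $y\ge2$.

Now form the Poincar\'e series
\begin{equation*}
P_s:=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}f_s|\gamma,\qquad
Q_s:=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}h_s|\gamma.
\end{equation*}
For $\nu>1$, the sum of $\im(\gamma\tau)^\nu$ over the non-identity cosets is bounded on the standard fundamental domain. Hence $P_s\in\calL$ for $\re(s)>1$. Likewise, $Q_s$ is a holomorphic $\calL$-valued function on $\re(s)>1-\theta$, with $\|Q_s\|_2\ll|s|$.

For $\re(s)>1$ we may differentiate $P_s$ termwise, because $y^j\nabla^j\widetilde H$ is bounded for each $j$. We get
\begin{equation*}
P_s=(\Delta_k-s(1-s))^{-1}Q_s.
\end{equation*}
By Theorem \ref{thm:roelcke}, this continues $P_s$ to $\re(s)>1-\theta$. The poles are simple and occur only where $s(1-s)$ is an eigenvalue, and the residues are eigenfunctions of bounded norm. The resolvent has norm at most $|\im(s)|^{-1}(2\re(s)-1)^{-1}$. Therefore $\|P_s\|_2\ll1$ away from the poles.

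To recover $Z$, we define for $f\in\calL$
\begin{equation*}
J_s(f):=\int_0^\infty\int_0^1\pi_nf(\tau)e(-nx)e^{-2\pi ny}y^{s+1}\frac{dx\,dy}{y^2}.
\end{equation*}
Folding the strip onto a fundamental domain and using $\re(s)+1>1$ shows that $J_s(f)\ll\|f\|_2$, uniformly in $n$, and that $J_s$ is holomorphic in $s$.

Let $\re(s)>1$. The identity coset contributes to $J_s(P_s)$ a function that is holomorphic and $O(1)$ in our whole strip. After unfolding and replacing $\tau$ by $\tau-\frac dc$, the other cosets contribute
\begin{equation*}
\sum_{c=1}^\infty\frac1{c^{2s}}\sum_de\left(\frac{nd}c\right)\pi_n\rho_\gamma^{-1}
\int_\H\big(\omega\widetilde H\big)\left(\frac ac-\frac1{c^2\tau}\right)\left(\frac\tau{|\tau|}\right)^{-k}\frac{y^{2s-1}}{|\tau|^{2s}}e^{-2\pi n(y+ix)}dx\,dy.
\end{equation*}
By \eqref{eq:poisson}, the first factor in the integral is $H(\frac ac)+O((c^2|\tau|)^{-\theta})$. The total contribution of the error term is
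\begin{equation*}
\ll\sum_{c=1}^\infty c^{1-2\re(s)-2\theta}\int_0^\infty y^{-\theta}e^{-2\pi ny}dy\ll1,
\end{equation*}
so it too is holomorphic and bounded in the whole strip.

The main term is $Z(s)G(s)$. Substituting $x=y\xi$, integrating over $y$, and applying Cauchy's beta integral, we find
\begin{equation*}
G(s)=\frac{e(-\frac k4)}{2\pi n}\int_\R\frac{d\xi}{(1-i\xi)^{s+\frac k2}(1+i\xi)^{s+1-\frac k2}}
=\frac{e(-\frac k4)\,\Gamma(2s)}{4^sn\,\Gamma(s+\frac k2)\Gamma(s+1-\frac k2)}.
\end{equation*}
In the strip, $G$ has no zeros or poles and $|G(s)|\asymp n^{-1}|s|^{-\frac12}$. Thus $Z(s)=G(s)^{-1}(J_s(P_s)+O(1))$ with a holomorphic error term. This gives the continuation and the bounds.

The residue of $Z$ at $\frac34$ is $G(\frac34)^{-1}J_{3/4}(R)$, where $R$ is the residue of $P_s$. The function $R$ lies in the eigenspace for $\frac3{16}$. If $k=-\frac12$, then $R=y^{\frac14}\overline f$ has no Fourier coefficients of positive index, so $J_{3/4}(R)=0$. If $k=\frac12$, then $R=y^{\frac14}\sum_mf(m)q^m$ and $J_{3/4}(R)=\frac{f(n)}{4\pi n}$. Since $nG(\frac34)$ is independent of $n$, the last claim follows.
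\end{proof}

\begin{thm}\label{thm:kloosterman}
There are $\delta\in(0,\frac1{30}]$ and a bounded linear map $H\mapsto\vartheta_H=\sum_n\vartheta_H(n)q^n$ into the holomorphic modular forms of weight $\frac12$ such that, for $X\ge1$ and $n>0$,
\begin{equation*}
\sum_{c\le X}\calK_c(H,n)=\vartheta_H(n)X^{\frac32}+O\left(n\|H\|X^{\frac32-\delta}\right).
\end{equation*}
If $k=-\frac12$, then $\vartheta_H=0$.
\end{thm}

\begin{proof}
Assume that $\|H\|=1$ and call the sum $\Sigma(X)$. For $1\le h\le X$, the trivial bound on $\calK_c$ gives
\begin{equation*}
\Sigma(X)+O(hX)=\frac1h\int_X^{X+h}\Sigma(t)dt=\frac1{2\pi i}\int_{(2)}Z(s)\frac{(X+h)^{2s+1}-X^{2s+1}}{hs(2s+1)}\,ds.
\end{equation*}
Choose $\sigma_0\in(\frac{11}{20},\frac35]$ outside the finite set in Proposition \ref{prop:zeta}, and move the line of integration to $\re(s)=\sigma_0$. The new integral is
\begin{equation*}
\ll nX^{2\sigma_0}\int_{(\sigma_0)}|s|^{\frac12}\min\left(\frac1{|s|},\frac X{h|s|^2}\right)|ds|\ll nX^{\frac65}\left(\frac Xh\right)^{\frac12}.
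\end{equation*}
A pole at $s_j$ with residue $R_j$ contributes $\frac{R_j}{s_j}X^{2s_j}+O(nh\sqrt X)$. With $h:=X^{\frac7{15}}$, all error terms are $O(nX^{\frac32-\frac1{30}})$. The pole at $\frac34$ gives the main term. The finitely many others are absorbed in the error by taking $\delta$ small.
\end{proof}

\section{The Circle Method}\label{sec:circle}

We now adopt the notation of Theorem \ref{thm:main}. Let $u$, $\Psi$, and $M$ be the tensor products of the $q$-series, the representations, and the functions \eqref{eq:M} attached to the $r$ Maass forms. Let $\chi$ be the multiplier system of $g$. Then $\rho:=\Psi\otimes\chi$ is a multiplier system of weight $k=\frac{(-1)^r}2$.

\subsection{Integrals over Ford circles}

For $\gamma\in\Gamma$ with $c>0$, the Ford circle $\mathcal C_{c,d}$ is the set $\im(\gamma\tau)=1$. It has diameter $c^{-2}$ and touches $\R$ at $-\frac dc$. We orient it clockwise. For $v\ge0$ we define
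\begin{equation}\label{eq:Ac}
A_c(n,v):=\sum_{\substack{0\le d<c\\\gcd(c,d)=1}}\int_{\mathcal C_{c,d}}\pi_n\big(u(\tau+iv)\otimes g(\tau)\big)e(-n\tau)\,d\tau,
\qquad A_c(n):=A_c(n,0).
\end{equation}
We parametrize $\mathcal C_{c,d}$ by $\tau=-\frac dc+\frac i{c^2w}$ with $\re(w)=1$. Then $\gamma\tau=\frac ac+iw$ and $c\tau+d=\frac i{cw}$. Proposition \ref{prop:transformation} and the modularity of $g$ give
\begin{equation}\label{eq:Acw}
A_c(n,v)=\frac{\zeta_8^{2r-1}}{ic^{3/2}}\sum_de\left(\frac{nd}c\right)\pi_n\rho_\gamma^{-1}
\int_{(1)}M\left(\frac ac,c^2v+\frac1w\right)\otimes g\left(\frac ac+iw\right)e^{\frac{2\pi n}{c^2w}}\frac{dw}{w^{r+\frac32}}.
\end{equation}

For $Y\ge0$ and $\re(w)=1$, the point $z=Y+\frac1w$ satisfies $\im(z)^2\le\re(z)=Y+|w|^{-2}$. Lemma \ref{lem:Mbound} therefore yields
\begin{equation}\label{eq:Mtensor}
\|M(\cdot,z)\|+\re(z)\|\partial_zM(\cdot,z)\|\ll
\begin{cases}|w|^r&\text{if }Y\le1,\\Y^{-\ve}&\text{if }Y\ge1.\end{cases}
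\end{equation}
We also have $\|g(\cdot+iw)\|\ll1$. So the integrals in \eqref{eq:Acw} converge absolutely, and $A_c(n,v)\to A_c(n)$ as $v\to0^+$ by dominated convergence.

Let $\alpha(n,v)$ be the coefficient of $q^n$ in $u(\tau+iv)\otimes g(\tau)$. It is a finite sum of exponentials in $v$, and it tends to $\alpha(n)$ as $v\to0^+$. For $v>0$, a variant of Rademacher's argument \cite{Ra} applies.

\begin{lem}\label{lem:ford}
For $v>0$ we have $\alpha(n,v)=\sum_{c=1}^\infty A_c(n,v)$.
\end{lem}

\begin{proof}
The integrand $f(\tau)$ in \eqref{eq:Ac} is holomorphic and has period one. If $y\le1$ and $\tau$ lies in no open Ford disc, then $\tau$ is equivalent to a point in a fixed compact set. Since $y^{\frac14-\frac r2}|g(\tau)|$ is invariant and $u(\tau+iv)$ is bounded, we get $f(\tau)\ll_{n,v}y^{\frac14}$ at such points. In particular $\int_{\mathcal C_{c,d}}|f||d\tau|\ll_{n,v}c^{-\frac52}$, and this is summable over $c$ and $d$.

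Now $\alpha(n,v)$ is the integral of $f$ over the line $y=h$ modulo $\Z$, for any small $h>0$. By Cauchy's theorem, we may replace each chord that a Ford disc cuts out of this line by the arc above it. The rest of the line contributes $O_{n,v}(h^{\frac14})$. We let $h\to0^+$ and use dominated convergence.
\end{proof}

\subsection{Passing to the limit}

The trivial bound from \eqref{eq:Acw} is only $A_c(n,v)\ll_nc^{-\frac12}$, so the limit $v\to0^+$ requires cancellation in the sum over $c$. For $Y\ge0$ put
\begin{equation*}
H_Y(x):=\frac{\zeta_8^{2r-1}}i\int_{(1)}M\left(x,Y+\frac1w\right)\otimes g(x+iw)\frac{dw}{w^{r+\frac32}}.
\end{equation*}
Then $H_Y(x+1)=\rho_TH_Y(x)$. For $c\ge\sqrt n$, the exponential in \eqref{eq:Acw} is $1+O(nc^{-2})$. Uniformly in $v$, we thus have
\begin{equation}\label{eq:AK}
A_c(n,v)=c^{-\frac32}\calK_c\left(H_{c^2v},n\right)+O\left(nc^{-\frac52}\right).
\end{equation}

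\begin{lem}\label{lem:H}
We have $\|H_Y\|\ll1$ for $Y\ge0$. Moreover,
\begin{equation*}
\|H_Y-H_0\|+Y\|\partial_YH_Y\|\ll Y^{\frac14}\quad(0<Y\le1),\qquad
\|H_Y\|+Y\|\partial_YH_Y\|\ll Y^{-\ve}\quad(Y\ge1).
\end{equation*}
\end{lem}

\begin{proof}
The first and the last bound follow at once from \eqref{eq:Mtensor}, and so does the continuity of $H_Y$ at $Y=0$. For $0<Y\le1$, we split the integral at $|w|=Y^{-\frac12}$ to find
\begin{equation*}
\|\partial_YH_Y\|\ll\int_{(1)}\frac{|w|^{-\frac32}}{Y+|w|^{-2}}|dw|\ll Y^{-\frac34}.
\end{equation*}
Integrating this in $Y$ bounds $H_Y-H_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v>0$ and $X'>X\ge\max(1,\sqrt n)$, and put $B(t):=t^{-\frac32}H_{t^2v}$. By Lemma \ref{lem:H}, we have $\|B(t)\|\ll t^{-\frac32}$ and $\|B'(t)\|\ll t^{-\frac52}$, uniformly in $v$. Let $\Sigma_t$ be the linear map $H\mapsto\sum_{c\le t}\calK_c(H,n)$. Partial summation and Theorem \ref{thm:kloosterman} give
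\begin{align*}
\sum_{X<c\le X'}\calK_c(B(c),n)&=\Sigma_{X'}B(X')-\Sigma_XB(X)-\int_X^{X'}\Sigma_tB'(t)\,dt\\
&=\frac32\int_X^{X'}\vartheta_{H_{t^2v}}(n)\frac{dt}t+O\left(nX^{-\delta}\right).
\end{align*}
We let $X'\to\infty$ and combine this with \eqref{eq:AK} and Lemma \ref{lem:ford}. The result is
\begin{equation}\label{eq:key}
\alpha(n,v)=\sum_{c\le X}A_c(n,v)+\frac34\int_{X^2v}^\infty\vartheta_{H_Y}(n)\frac{dY}Y+O\left(nX^{-\delta}\right),
\end{equation}
where the implied constant is independent of $v$.

If $r$ is odd, then $k=-\frac12$ and the integral vanishes. Letting $v\to0^+$ with $X$ fixed proves the theorem in this case.

Suppose that $r$ is even. By Lemma \ref{lem:H}, the integral in \eqref{eq:key} equals $\vartheta_{H_0}(n)\log(\frac1v)+O_{n,X}(1)$ as $v\to0^+$. All other terms stay bounded, so $\vartheta_{H_0}(n)=0$ for every $n>0$. A constant modular form of weight $\frac12$ is zero, and hence $\vartheta_{H_0}=0$. Lemma \ref{lem:H} now shows that
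\begin{equation*}
\Theta:=\frac34\int_0^\infty\vartheta_{H_Y}\frac{dY}Y
\end{equation*}
converges in the finite-dimensional space of holomorphic modular forms of weight $\frac12$ for $\rho$. We again let $v\to0^+$ in \eqref{eq:key}.
\end{proof}

\subsection{Evaluating the terms}

It remains to put $A_c(n)$ into its customary form.

\begin{prop}\label{prop:bessel}
Let $r=1$, and let $\sum_{\kappa>0}\beta_\kappa q^{-\kappa}$ be the principal part of $g$. For $n>0$ we have
\begin{multline*}
A_c(n)=\frac{2\zeta_8}{cn^{1/4}}\sum_{\substack{0\le d<c\\\gcd(c,d)=1}}\sum_{\kappa>0}e\left(\frac{nd-\kappa a}c\right)\pi_n\rho_\gamma^{-1}\\
\times\PV\int_0^\kappa\left(\Phi\left(\frac ac,t\right)\otimes\beta_\kappa\right)(\kappa-t)^{\frac14}I_{\frac12}\left(\frac{4\pi}c\sqrt{n(\kappa-t)}\right)dt.
\end{multline*}
\end{prop}

\begin{proof}
Set $v=0$ in \eqref{eq:Acw}. On the half-plane $\re(w)\ge1$ we have $M(\frac ac,\frac1w)\ll|w|$ by Lemma \ref{lem:Mbound}, and the non-principal part of $g(\frac ac+iw)$ is bounded. Moving the line of integration to the right shows that this part contributes nothing.

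The principal part is $\sum_\kappa\beta_\kappa e(-\frac{\kappa a}c)e^{2\pi\kappa w}$. We insert the expression for $M$ from Lemma \ref{lem:PV}. Since $|w|^{-\frac32}\log(2|w|)$ is integrable, the limit $h\to0^+$ may be taken outside the $w$-integral. For fixed $h$ we may interchange the two integrals. The claim then follows from
\begin{equation*}
\frac1{2\pi i}\int_{(1)}e^{2\pi(\kappa-t)w+\frac{2\pi n}{c^2w}}\frac{dw}{w^{\frac32}}=
\begin{cases}\sqrt c\left(\frac{\kappa-t}n\right)^{\frac14}I_{\frac12}\left(\frac{4\pi}c\sqrt{n(\kappa-t)}\right)&\text{if }t<\kappa,\\0&\text{if }t\ge\kappa.\end{cases}\qedhere
\end{equation*}
\end{proof}

\section{The functions $\alpha_0$--$\alpha_2$}\label{sec:alpha}

We now return to partitions with parts separated by parity.

\subsection{The corresponding Maass form}

Define
\begin{equation*}
U_j(\tau):=\sqrt y\sum_m\lambda_j(m)K_0(2\pi|m|y)e(mx).
\end{equation*}
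The modularity of this vector was established in \cite{BCN} using theta functions. To fix normalizations, we derive it directly from \eqref{eq:cohen}.

\begin{lem}\label{lem:sigma}
The vector $(U_0\ U_1\ U_2)^T$ is a Maass cusp form of eigenvalue $\frac14$ for a unitary representation $\Psi$ satisfying \eqref{eq:Psi}.
\end{lem}

\begin{proof}
The action of $T$ is clear from the frequencies. Comparing Fourier expansions gives
\begin{equation*}
U_0(\tau)-U_1(\tau)=-\sqrt2\,\varphi\left(\frac\tau2\right),\quad
U_0(\tau)+U_1(\tau)=-\sqrt2\,\zeta_{48}^{-1}\varphi\left(\frac{\tau+1}2\right),\quad
U_2(\tau)=-\overline{\varphi(\tau)}.
\end{equation*}
By \eqref{eq:cohen}, $S$ interchanges $\frac1{\sqrt2}(U_0-U_1)$ and $U_2$. Equation \eqref{eq:cohen} also implies $\varphi(\frac z{2z+1})=\varphi(z+1)$, and taking $z=\frac{\tau-1}2$ shows that $S$ fixes $U_0+U_1$. This gives the matrix $\Psi_S$.

The $U_j$ are linearly independent, so the two matrices define a representation of $\Gamma/\{\pm I\}$. Both matrices are unitary.
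\end{proof}

\subsection{The exact formula}

\begin{proof}[Proof of Theorem \ref{thm:partitions}]
We apply Theorem \ref{thm:main} and Proposition \ref{prop:bessel} with $r=1$, the Maass form of Lemma \ref{lem:sigma}, and $g=\frac1\eta$. The principal part of $g$ is $q^{-\frac1{24}}$, and $\pi_{n_j}$ selects the $j$-th component. For $c>0$, the transformation law of $\eta$ gives
\begin{equation*}
\zeta_8\chi_\gamma^{-1}=e\left(\frac{a+d}{24c}\right)e^{-\pi is(d,c)}.
\end{equation*}
Consequently,
\begin{equation*}
\zeta_8\,e\left(\frac{n_jd}c-\frac a{24c}\right)\rho_\gamma^{-1}(j,\ell)
=e^{-\pi is(d,c)}\,e\left(\frac{(24n_j+1)d}{24c}\right)\overline{\Psi_\gamma(\ell,j)}.
\end{equation*}
Since $r$ is odd we have $\Theta=0$, and the formula follows.
\end{proof}

\begin{rem}
By the error term in Theorem \ref{thm:main}, the integer $\alpha_j(n)$ is obtained by rounding a partial sum whose length is polynomial in $n$. The exponent depends on the spectrum of $\Delta_{-1/2}$, and we have not computed it. As an illustration, $\alpha_1(10)=126$, while a coarse quadrature of the term $c=1$ alone gives about $126.4$.
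\end{rem}

\end{document}
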